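# One de Laval nozzle for all multipoles: force-free acoustic analogs of hairy black holes, with an extension to rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single de Laval nozzle is constructed whose sound waves reproduce every multipole of a massless scalar field on a given static, spherically symmetric, asymptotically flat, nonextremal black hole. Earlier nozzle analogs need a different duct for each multipole. The new duct is a thin curved layer of crescent-shaped cross section, carrying an ordinary polytropic gas with no external force, and the correspondence is exact for the thin-layer flow equations. The shape and flow are obtained in closed form, up to one quadrature, in particular for the hairy Reissner–Nordström black hole of gravitational decoupling. One further nozzle carries all electromagnetic multipoles of that black hole, and another all axial gravitational ones. With swirl, any prescribed scalar quasinormal mode or superradiant amplification factor of its rotating extension is reproduced, in an explicit parameter range that includes Kerr spins $a\le0.85\,\mathcal M$ for air.

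*Keywords:* analog gravity; de Laval nozzle; gravitational decoupling; quasinormal modes; superradiance.

## I. Introduction

A perturbed black hole rings down through quasinormal (QN) modes, whose frequencies are fixed by its geometry. Tests for hair compare several such frequencies, since one alone cannot separate the hair from the mass and spin. Gravitational decoupling (GD) supplies explicit targets for these tests, among them a hairy Reissner–Nordström solution [1] and its rotating extension [2].

Sound in a moving fluid offers a laboratory counterpart of this ringing [3]. Ref. [4] reduced sound propagation in a quasi-one-dimensional de Laval nozzle to a Schrödinger-type equation. Ref. [5] solved the inverse problem for the Schwarzschild potentials. Casadio, Noberto Souza and da Rocha [6] extended the method to the GD-hairy Reissner–Nordström metric and integrated the nozzle equation numerically for the scalar multipoles $l=0$ and $l=1$. They left rotation as an open problem. Refs. [7, 8] added other spins and quantum-corrected metrics. In these constructions the wall encodes one potential, so the duct must be replaced whenever $l$ changes.

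Another approach matches the metric itself. Ref. [9] obtained the Schwarzschild and Reissner–Nordström metrics exactly, with the angle identified with a transverse laboratory coordinate. This requires an external body force and a specially tuned equation of state. Ref. [10] obtained the equatorial slice of Kerr from a vortex, also with fine-tuning.

This work shows that shaped walls and an ordinary gas suffice to obtain all multipoles at once. Transverse modes of a flow are known to acquire a mass-like term [11]. Here that term is made equal to the centrifugal barrier. The width of a thin duct sets the radial dependence of the barrier, and the profile of its gap produces the eigenvalues $l(l+1)$. Swirl then supplies frame dragging.

Sec. II collects the black hole wave equations. Sec. III derives the acoustic equation and constructs the nozzle for a general static black hole. Sec. IV gives its features and QN modes for the GD metric and treats rotation. Sec. V contains the conclusions and the limits of the results. Two technical proofs are in the appendices.

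## II. GD-extended black holes and their wave equations

Consider the metric
$$ds^2=B\,dT^2-A\,dr^2-r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad \mathcal F=\sqrt{B/A},\qquad dr_\star=\frac{dr}{\mathcal F}.\tag{1}$$
We assume that $B$ and $\mathcal F$ are analytic on $[r_h,\infty)$, have simple zeros at the horizon $r_h$, and are positive outside it. At infinity they are $1+O(r^{-1})$, with derivatives $O(r^{-2})$. Primes denote $d/dr$, and the subscript $h$ denotes horizon values.

The GD-hairy solution [1] has
$$B=\mathcal F=f=1-\frac{b(r)}r,\qquad b=2\mathcal M-\frac{Q^2}{r}+\alpha Me^{-r/M},\tag{2}$$
where $M=\mathcal M-\alpha\ell/2>0$. As in Ref. [6], we take $0\le\alpha\le1$. The energy density of the source is proportional to $b'=Q^2/r^2-\alpha e^{-r/M}$.

An axisymmetric massless scalar field obeys
$$-\partial_T^2\Psi+\frac1{r^2}\partial_{r_\star}\!\left(r^2\partial_{r_\star}\Psi\right)+\frac{B}{r^2\sin\theta}\,\partial_\theta(\sin\theta\,\partial_\theta\Psi)=0.\tag{3}$$
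Spherical symmetry ensures that these solutions already contain every QN frequency. For spin $s=0,1,2$ and $l\ge s$, the radial equation is
$$\left[\frac{d^2}{dr_\star^2}+\omega^2-V_{sl}\right]H=0,\qquad V_{sl}=V_s+(l-s)(l+s+1)\frac B{r^2},\tag{4}$$
with
$$V_0=\frac1r\frac{d^2r}{dr_\star^2},\qquad V_1=\frac{2B}{r^2},\qquad V_2=\frac{f(4+2f-rf')}{r^2}=\frac{f(3+3f+b')}{r^2}.\tag{5}$$
Here $V_1$ describes a test Maxwell field. The potential $V_2$ is the usual axial gravitational one for the metric (2), valid when the source has no axial perturbation of its own [12]. Both $V_1/\mathcal F$ and $V_2/\mathcal F$ are positive on $[r_h,\infty)$, the latter because $b'\ge-1$.

The rotating extension [2] is the Kerr metric with $2\mathcal M$ replaced by $b(r)$, so that $\Delta=r^2+a^2-rb$. A scalar field $e^{-i\omega T+im\phi}S(\theta)Z(r)$ separates as in Kerr:
$$-\frac{\partial_\theta(\sin\theta\,\partial_\theta S)}{\sin\theta}+\left(\frac{m^2}{\sin^2\theta}-a^2\omega^2\cos^2\theta\right)S=\Lambda S,\tag{6}$$
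$$\Delta(\Delta Z')'+\left\{\left[(r^2+a^2)\omega-am\right]^2-\Delta\left(\Lambda+a^2\omega^2-2am\omega\right)\right\}Z=0.\tag{7}$$

## III. Black holes and thin de Laval nozzles

### A. Sound in a thin layer

Let an inviscid, isentropic, irrotational gas flow between two rigid walls. Both walls lie at a distance $O(\epsilon)$ from a reference surface, and the gap between them is $h$. To leading order in $\epsilon$, the velocity potential $\Phi$ and the density $\rho$ are constant across the gap. The gap-integrated continuity equation and Bernoulli's equation are
$$\partial_t(\rho h)+\nabla\cdot(\rho h\nabla\Phi)=0,\qquad \partial_t\Phi+\frac12|\nabla\Phi|^2+\frac{c^2}{\gamma-1}=\text{const},\tag{8}$$
where $\nabla$ is intrinsic to the surface and $c$ is the sound speed.

This is the stream-sheet model familiar from turbomachinery [13]. It averages over one transverse direction, whereas the model of Refs. [4–8] averages over two. Below, "exact" always means exact for Eqs. (8).

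We use units with $c=\rho=1$ at the throat, so that $c^2=\rho^{\gamma-1}$. We write $k=(\gamma-1)/2$ and assume $0<k<1$. Take the surface metric and steady flow
$$d\sigma^2=dx^2+R(x)^2d\theta^2,\qquad \Phi=\Gamma\theta-\int v(x)\,dx,\qquad v>0.\tag{9}$$
The gas moves toward decreasing $x$, and $v=1$ at the throat $x=0$. Eqs. (8) are solved by
$$h=\frac{\epsilon\,\mu(\theta)}{\rho vR},\qquad c^2+kv^2=E\equiv1+k+kG,\qquad G=\Gamma^2\left(R_h^{-2}-R^{-2}\right),\tag{10}$$
provided that either $\Gamma=0$ or $\mu=1$.

Define $\lambda=(vc)^{-1/2}$, whose square is proportional to the function $g_c$ of Ref. [6]. On the branch through the throat,
$$c^2=\frac12\left(E+\sqrt{E^2-4k\lambda^{-4}}\right),\qquad v=\frac1{\lambda^2c},\qquad D\equiv c^2-v^2.\tag{11}$$
The function $D(\lambda,G)$ is analytic near every point with $\lambda\ge1$ and $G\ge0$, and $D(1,0)=0$. Both its partial derivatives are positive, because $c$ increases and $v$ decreases with either variable.

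Linearizing Eqs. (8), with $\psi=\delta\Phi$ and $L=\partial_t+\Gamma R^{-2}\partial_\theta$, gives $\delta\rho=-\rho c^{-2}(L-v\partial_x)\psi$ and
$$(L-v\partial_x)\left[c^{-2}(L-v\partial_x)\psi\right]=v\,\partial_x\!\left(v^{-1}\partial_x\psi\right)+R^{-2}\mathcal L\psi,\qquad \mathcal L=\mu^{-1}\partial_\theta\,\mu\,\partial_\theta.$$
In terms of $\hat\partial=\partial_x+(v/D)L$, this equation is
$$\hat\partial\left(\frac{D}{vc^2}\hat\partial\psi\right)-\frac{L^2\psi}{vD}+\frac{\mathcal L\psi}{vR^2}=0.$$
Now introduce
$$T=t-\int\frac{v\,dx}{D},\qquad \Theta=\theta-\int\frac{\Gamma v\,dx}{DR^2},\qquad dx_\star=\frac{c\,dx}{D}.\tag{12}$$
Since $\hat\partial T=\hat\partial\Theta=0$, multiplication by $vD$ yields
$$-\left(\partial_T+\frac\Gamma{R^2}\partial_\Theta\right)^2\psi+\frac1{\lambda^2}\partial_{x_\star}\!\left(\lambda^2\partial_{x_\star}\psi\right)+\frac{D}{R^2}\,\mathcal L\psi=0.\tag{13}$$
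For $\Gamma=0$ and $\mathcal LY=-\nu Y$, the mode $\psi=e^{-i\omega T}YH/\lambda$ obeys a Schrödinger-type equation with potential
$$V=\frac1\lambda\frac{d^2\lambda}{dx_\star^2}+\nu\,\frac D{R^2}.\tag{14}$$
The first term is the potential of Ref. [4]. The second can be adjusted independently, because the gap in Eq. (10) compensates any change of $R$.

### B. Matching all multipoles

Set $\Gamma=0$ and fix $s$. The lowest multipole is matched as in Ref. [5], by taking the solution of
$$(\mathcal F\lambda')'=\frac{V_s}{\mathcal F}\,\lambda,\qquad\lambda(r_h)=1,\tag{15}$$
that is analytic at the horizon. Both Frobenius exponents vanish there. Hence this solution exists and is unique, and any independent solution diverges logarithmically.

For $s=0$, Eq. (5) shows that the solution is
$$\lambda=r/r_h\tag{16}$$
for every metric (1). For $s=1,2$ we have
$$\mathcal F\lambda'=\int_{r_h}^r\frac{V_s}{\mathcal F}\,\lambda\,dr,\qquad \lambda'(r_h)=\frac{(V_s/\mathcal F)_h}{\mathcal F'_h}>0.$$
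The integrand is positive as long as $\lambda$ is. In all three cases, therefore, $\lambda'>0$ on $[r_h,\infty)$ and $\lambda$ grows at least linearly. Since $V_s=O(r^{-2})$, the ratio $\lambda'/\lambda$ is also bounded.

With $c$, $v$ and $D$ given by Eq. (11), define the nozzle by
$$\boxed{\;x=\int_{r_h}^r\frac{D\,dr}{c\,\mathcal F},\qquad R=r\sqrt{\frac DB},\qquad h=\frac{\epsilon\,\sin^{2s+1}\theta}{\rho vR},\qquad 0<\theta<\pi.\;}\tag{17}$$

Because $\lambda'(r_h)>0$, the function $D$ has a simple zero at $r_h$, which cancels the zeros of $B$ and $\mathcal F$. Thus $dx/dr$ and $R$ are positive and analytic, even slightly inside the horizon. The exterior is mapped onto $0<x<\infty$, where the flow is subsonic, and the flow continues smoothly to supersonic speed for $x<0$. The cross-sectional area is proportional to $1/(\rho v)$, which is smallest at the sonic point.

The gap closes at the two edges of the duct. Finite acoustic energy, $\int\mu\,|\partial_\theta Y|^2d\theta<\infty$, excludes the transverse solutions that are singular there. The remaining eigenfunctions are the Gegenbauer polynomials,
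$$Y=C^{(s+1/2)}_{l-s}(\cos\theta),\qquad \nu=(l-s)(l+s+1),\qquad l=s,s+1,\dots,\tag{18}$$
which are complete in $L^2(\mu\,d\theta)$. Eq. (17) gives $x_\star=r_\star$ and $D/R^2=B/r^2$. Inserting Eqs. (15) and (18) into Eq. (14) gives $V=V_{sl}$. This proves the main result.

**Result 1.** *The transverse modes of the single nozzle (17) correspond one to one to the multipoles $l\ge s$. Each obeys the black hole equation (4) on the whole exterior, at every frequency. For $s=0$, the acoustic equation (13) is the Klein–Gordon equation (3) itself, with $\psi=\Psi$.*

The flow is also forced by the matching. Suppose that a swirl-free nozzle of the form (9)–(11), with any profile $\mu$, reproduces $V_{ss}$ and $V_{s,s+1}$ with its two lowest transverse modes. The lowest mode has $\nu=0$, so $\lambda$ solves Eq. (15). This fixes $v$, $c$, $\rho$ and $x(r)$. The difference of the two potentials then fixes $R$ up to a constant, which only rescales $\theta$.

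### C. The duct in three dimensions

It remains to place the surface in Euclidean space. At large $r$ one has $D\to1+k$, $c^2\to1+k$ and $rD'=O(r\lambda^{-5}\lambda')\to0$. Hence $dR/dx\to1$, and $dR/dx$ is bounded. For any $K>\sup|dR/dx|$, the map
$$\mathbf X=\left(\frac RK\cos K\theta,\ \frac RK\sin K\theta,\ \int\sqrt{1-K^{-2}(dR/dx)^2}\,dx\right)\tag{19}$$
has the induced metric (9). Its third component increases with $x$, so the profile curve never crosses itself.

If $\sup|dR/dx|<2$, we can take $K=2$. The duct then wraps exactly once around a central body. It is an annular nozzle whose gap closes along one meridian, giving a crescent-shaped cross section. Far upstream the reference surface opens with half-angle $30^\circ$.

If a larger $K$ is needed, the surface (19) overlaps itself. On any portion of finite length, shift both walls along the normal by $C_0\epsilon\theta$, with $2\pi C_0\epsilon/K>\max h$. For small $\epsilon$ the successive turns are then disjoint, as in a scroll. The walls still lie within $O(\epsilon)$ of the reference surface, so Eqs. (8) are unchanged. Every nozzle (17) can therefore be realized without self-intersection, to any finite length.

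## IV. Nozzle analogs of the GD-extended black holes

### A. Features of the static nozzle

Take $s=0$ and air, $\gamma=7/5$. Put $y=r_h/r$ and $\Xi=\sqrt{9-5y^4}$. Eqs. (11) and (16) give $c^2=(3+\Xi)/5$ and $v^2=3-\Xi$. The Mach number, temperature, density, pressure and area are
$$\mathtt M=\frac{5y^2}{3+\Xi},\qquad \frac{\mathcal T}{\mathcal T_0}=\left(\frac\rho{\rho_0}\right)^{2/5}=\left(\frac p{p_0}\right)^{2/7}=\frac{3+\Xi}6,\qquad \frac{\mathcal A}{\mathcal A_h}=\frac{25}{y^2(3+\Xi)^2},\tag{20}$$
where the subscript $0$ denotes stagnation values. The streamwise thrust coefficient is
$$C_F=\frac{(p+\rho v^2)\mathcal A}{p_0\mathcal A_h}=\left(\frac56\right)^{5/2}\left(v+\frac1v\right).$$

As functions of $r/r_h$, these profiles are the same for all black holes. The hair enters only through the geometry of the duct:
$$\frac{dx}{dr}=\frac{6(\Xi-2)}{f\sqrt{5(3+\Xi)}},\qquad R=r\sqrt{\frac{6(\Xi-2)}{5f}},\qquad R_h^2=\frac{6r_h^2}{1-q+\alpha e^{-r_h/M}},\tag{21}$$
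where $q=Q^2/r_h^2$.

Appendix A proves that the once-wrapped crescent, $K=2$, realizes the entire exterior whenever
$$1<\gamma\le\tfrac32,\qquad 0\le\alpha\le1,\qquad q\le0.95.\tag{22}$$
For $\alpha=0$ this includes $|Q|\le0.9996\,\mathcal M$. It also includes the parameters of Ref. [6], namely $Q\le1$, $0.1\le\alpha\le0.8$ and $\ell=2\alpha$, with either $M$ or $\mathcal M$ as the unit. Indeed, these give $\mathcal M\ge1$ and $M\ge0.36$, so
$$r^2f\le(r-1)^2-0.036\,re^{-r/0.36}.$$
The right side is negative at $r=1.03$. Hence $r_h>1.03$ and $q<0.95$.

For the scalar nozzle, $h/R$ and $|\nabla h|$ are $O(\epsilon)$ uniformly out to infinity. In contrast, the quasi-one-dimensional nozzle for multipole $l$ has radius proportional to $x^{l+1}$ at large $x$, so its wall slope is unbounded for $l\ge1$.

The profiles above differ from those of Ref. [6] even for $l=0$, for two reasons. First, regularity of the one-multipole nozzle equation requires
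$$\frac{\lambda'}{\lambda}\bigg|_{r_h}=\frac1{r_h}+\frac{l(l+1)}{r_h^2f'_h},$$
whereas that work sets the first Frobenius coefficient to zero. Second, the exterior and its potential barrier belong on the subsonic side of the throat, whereas the flow is described there as supersonic at the barrier.

### B. QN modes and frequencies

The boundary conditions correspond as well as the equations. By Eq. (12), $t=T+\int\mathtt M\,dr_\star$. Since $(1-\mathtt M)/\mathcal F$ is analytic at $r_h$, laboratory time differs there from $T+r_\star$ by an analytic function of $r$. A sound wave proportional to $e^{-i\omega t}$ is therefore smooth at the throat exactly when the black hole mode is ingoing. At infinity $t-T$ tends to a constant, so the outgoing conditions also agree.

Consequently, the nozzle and the black hole have the same QN frequencies for all $l$ and all overtones, and Eq. (13) has no additional transverse modes. Their reflection and transmission coefficients also coincide. Each multipole appears once, without its $(2l+1)$-fold degeneracy.

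The quality factor $\mathrm{Re}\,\omega/|\mathrm{Im}\,\omega|$ determines how easily the ringing can be detected [4]. For a single potential barrier it grows linearly with $l$ at fixed overtone [14]. It can now be increased in a fixed apparatus by driving a higher transverse mode.

For Schwarzschild, Eq. (15) has the solution $\lambda=(r/r_h)^{s+1}$ [5], so all three nozzles are explicit. Appendix A shows that each admits $K=2$ for $\gamma\le3/2$. In particular, one crescent nozzle with gap proportional to $\sin^5\theta$ carries the whole Regge–Wheeler spectrum.

To fix the scale, take the scalar Schwarzschild nozzle with $r_h=5$ cm and a throat sound speed of $313$ m/s. The reference surface has radius $R_h/2\simeq6.1$ cm at the throat. The known $l=2$ frequency $r_h\omega\simeq0.967-0.194i$ [14] corresponds to about $0.96$ kHz.

### C. Rotation

Let $r_h$ now be the largest zero of $\Delta$, and take $a>0$ and $m\ge1$. Negative $m$ follows by complex conjugation. Eq. (13) is quadratic in $\omega$, but the eigenvalue $\Lambda(\omega)$ in Eq. (7) is not. We therefore design the nozzle around a chosen frequency $\omega_0$, which may be complex.

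Let $S$ be an eigenfunction of Eq. (6) at $\omega_0$, normalized by $\int|S|^2\sin\theta\,d\theta=1$. Multiplying Eq. (6) by $\bar S\sin\theta$ and integrating gives
$$\Lambda(\omega_0)=\Lambda_0-\beta a^2\omega_0^2,\qquad \Lambda_0\ge m(m+1),\qquad 0<\beta<1.\tag{23}$$
Here $\Lambda_0$ and $\beta$ are the expectation values of minus the spherical Laplacian and of $\cos^2\theta$. Both are real, even when $\omega_0$ is not.

Replace $\Lambda$ in Eq. (7) by $\Lambda_0-\beta a^2\omega^2$. This changes nothing at $\omega=\omega_0$. For real $\omega_0$ it is first-order perturbation theory in $a^2\omega^2$, with error $O\big(a^4(\omega^2-\omega_0^2)^2\big)$. Completing the square gives
$$\Delta(\Delta Z')'+\left[P(\omega-m\Omega)^2-\Delta U\right]Z=0,\tag{24}$$
where
$$P=(r^2+a^2)^2-(1-\beta)a^2\Delta,\qquad \Omega=\frac{arb}{P},\qquad U=\Lambda_0-m^2+m^2\,\frac{r^4+\beta a^2(\Delta-a^2)}{P}.\tag{25}$$
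The value $\Omega_h=a/(r_h^2+a^2)$ is the angular velocity of the horizon.

Take a swirling flow with $\mu=1$ and
$$R^2=\frac{\Gamma}{m\Omega},\qquad \lambda=\left(\frac P{P_h}\right)^{1/4}u(r),\qquad \frac{dx}{dr}=\frac{D\sqrt P}{c\,\Delta}.\tag{26}$$
Then $G=\Gamma m(\Omega_h-\Omega)$, and Eq. (11) makes $D$ a known function of $r$ and $u$. Substitute $\psi=e^{-i\omega T+i\Theta}Z/u$ into Eq. (13), using
$$\frac1{\lambda^2}\partial_{x_\star}\!\left(\lambda^2\partial_{x_\star}\frac Zu\right)=\frac{\Delta}{Pu}\left[(\Delta Z')'-\frac{(\Delta u')'}{u}Z\right].$$
The outcome is Eq. (24), provided that
$$(\Delta u')'=Wu,\qquad W(r,u)=U-\frac{mP\Omega}{\Gamma\Delta}\,D(r,u),\qquad u(r_h)=1.\tag{27}$$

This equation is nonlinear and is singular at the throat. Write $\tau=a^2/r_h^2$ and $q=Q^2/r_h^2$, and assume
$$b'\ge0\ \text{ for }r\ge r_h,\qquad \tau+q<1,\qquad \frac{2k}{1-k}\,\tau(3+2\tau)\le(1-\tau^2)(1-\tau-q).\tag{28}$$
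The first condition says that the energy density is nonnegative. None of the conditions involves $l$, $m$ or $\omega_0$.

Appendix B proves that, for large enough $\Gamma$, Eq. (27) has an analytic solution on $[r_h,\infty)$ with $u'>0$. It also shows that $P'>0$ and $\Omega'<0$. Thus $D$ has a simple zero at $r_h$ and is positive outside. The meridional flow crosses the sound speed smoothly, and $dR/dx>0$.

At infinity $R$ grows like $x^{3/2}$, too fast for a surface of revolution. Any portion of finite length in $x$ can instead be placed on a helicoidal surface, by Bour's classical construction [15]:
$$\mathbf X=\big(\varrho\cos\varphi,\ \varrho\sin\varphi,\ \zeta(x)+\eta\varphi\big),\qquad \eta=\frac{R_{\min}}{2K},\qquad \varrho^2=\frac{R^2}{K^2}-\eta^2,\qquad \zeta_x=\frac{R}{K\varrho}\sqrt{1-\varrho_x^2}.\tag{29}$$
For large $K$ one has $0<\varrho_x<1$. The induced metric is
$$(\varrho_x^2+\zeta_x^2)\,dx^2+2\eta\zeta_x\,dx\,d\varphi+\frac{R^2}{K^2}\,d\varphi^2.$$
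It becomes Eq. (9) on setting $K\,d\theta=d\varphi+K^2\eta\zeta_xR^{-2}dx$. The surface is embedded, since $\varrho$ determines $x$ and the height then determines $\varphi$. The angle $\theta$ now runs over the real line, and the relevant sound wave has unit wavenumber in $\theta$. If $dR/dx<1$ on the portion used, one may instead take $\eta=0$ and $K=1$, which is an ordinary annular nozzle.

By Eq. (12), smoothness at the throat means $Z\sim e^{-i(\omega-m\Omega_h)x_\star}$. This is the ingoing condition for the rotating black hole, and the outgoing conditions agree as before. We have obtained the second result.

**Result 2.** *Under conditions (28), for every $m\ge1$, every $\omega_0$ and every angular eigenfunction at $\omega_0$, there is a force-free swirling transonic flow whose sound waves of unit transverse wavenumber obey Eq. (24) on the whole exterior. If $\omega_0$ is a QN frequency of that black hole mode, it is a QN frequency of the flow. If $\omega_0$ is real, the amplification factors at $\omega_0$ coincide.*

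The superradiant threshold $\omega=m\Omega_h$ is exact for every choice of $\omega_0$. With $\omega_0=0$, one nozzle reproduces Eq. (7) through third order in $a$ at each fixed frequency. For Kerr, conditions (28) hold for $a\le0.85\,\mathcal M$ in air, and for $a\le0.95\,\mathcal M$ in a gas with $\gamma=1.1$. They hold for any subextremal Kerr spin if $\gamma$ is close enough to $1$.

## V. Conclusions

The family of nozzles previously needed for one static black hole can be replaced by a single thin nozzle for each spin $s=0,1,2$. Its transverse modes are the multipoles, and it needs neither a body force nor a special equation of state. For scalar fields it is explicit for every metric (1). For the GD-hairy Reissner–Nordström solution it is a once-wrapped crescent throughout the range (22). Swirl extends the correspondence to the rotating solution, which answers the question raised in Ref. [6] for individual scalar modes.

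The results have the following limits.

- Exactness refers to the inviscid thin-layer equations. These require a gap that is small compared with the wavelength and the radii of curvature, but large compared with the viscous boundary layers. Convergence from the three-dimensional Euler equations is not proved here.
- The spectral statements concern a duct that is infinite upstream, so a laboratory version needs an absorbing termination. The helicoidal duct must also be cut to finitely many turns.
- The rotating construction treats one angular mode at a time, is exact only at the design frequency, and may require strong swirl.
- Extremal horizons, Dirac fields and gravitational perturbations of rotating black holes are not covered.

## Appendix A: Bound on the slope $dR/dx$

We treat together the scalar nozzle of the metric (2) and the Schwarzschild nozzles with $s\le2$. In both cases $\lambda^{-4}=y^n$, with $n=4s+4$ and $0<y\le1$. Let $k\le1/4$, and write
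$$f=(1-y)F,\qquad D=(1-y)N,\qquad \Sigma=1+y+\dots+y^{n-1}.$$
Eq. (10) gives $D=(1+k)(1-v^2)$ and $1-y^n=(1-v^2)(1-kv^2)$. Therefore $N=(1+k)\Sigma/(1-kv^2)$.

From $R=r\sqrt{N/F}$ and $dx/dr=N/(cF)$ we obtain
$$\frac{dR}{dx}=w\left[\sqrt F\left(1-\frac\delta2\right)-\frac{rF'}{2\sqrt F}\right],\qquad w=\frac c{\sqrt N}\le\frac1{\sqrt\Sigma}\le1,\tag{A1}$$
where we used $c^2\le1+k$. Since $v\le1$ and $k/(1-k)^2\le4/9$,
$$0\le\delta\equiv\frac{y\,\partial_yN}{N}=\frac{y\,\partial_y\Sigma}{\Sigma}+\frac{kny^n}{(1-kv^2)(1+k-2kv^2)}\le\frac{y\,\partial_y\Sigma}\Sigma+\frac49\,ny^n.\tag{A2}$$
The ratio $y\,\partial_y\Sigma/\Sigma$ is the mean of $0,\dots,n-1$ with nonincreasing weights, so it is at most $(n-1)/2$.

*Hairy metric, $n=4$.* Here $\delta\le3/2+16/9$, so $1-\delta/2\ge-23/36$. Put $z=(r-r_h)/M$ and $z_h=r_h/M$. Subtracting $r_hf(r_h)=0$ from $rf$ gives
$$F=1-qy+\chi,\qquad \chi=\alpha e^{-z_h}g(z),\qquad g(z)=\frac{1-e^{-z}}z=\int_0^1e^{-z\xi}d\xi.$$
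The function $g$ decreases, with $|g_z|\le g/2$ and $z|g_z|=g-e^{-z}\le g$. Hence
$$-\left(1+\frac{z_h}2\right)\chi\le rF'\le qy,\qquad \max(1-q,\chi)\le F\le2,\qquad \chi\le e^{-z_h}.$$
Eq. (A1) now gives
$$\frac{dR}{dx}\le\sqrt2+\frac12\left(1+\frac{z_h}2\right)e^{-z_h/2}\le\sqrt2+\frac12<1.92.$$
For the lower bound, $\Sigma\ge4y^{3/2}\ge4y^2$ implies $wy\le1/2$. Thus, for $q\le0.95$,
$$-\frac{dR}{dx}\le\frac{23\sqrt2}{36}+\frac{q}{4\sqrt{1-q}}<1.97.$$

*Schwarzschild, $n\le12$.* Here $F=1$, so $-w\delta/2\le dR/dx\le1$. Comparing coefficients gives $y\,\partial_y\Sigma\le\Sigma^2$. Together with the bound after Eq. (A2), this yields $y\,\partial_y\Sigma/\Sigma\le\sqrt{\Sigma(n-1)/2}$. Also $ny^n\le\min(\Sigma,n)\le\sqrt{n\Sigma}$. Therefore
$$\frac{w\delta}2\le\frac12\left(\sqrt{\frac{11}2}+\frac49\sqrt{12}\right)<1.95.$$

In both cases $\sup|dR/dx|<2$ on the exterior. By continuity, the bound extends slightly past the throat.

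## Appendix B: Global solution of the swirl equation

Assume conditions (28). Throughout, $r\ge r_h>a$.

*Bounds on the metric.* We have $b_h=(1+\tau)r_h$ and $0\le b'\le Q^2/r^2$. It follows that $rb'<b$, so $b/r$ decreases. Integrating the bound on $b'$ gives $b\le b_h+qr_h(r-r_h)/r$. Therefore
$$1\le\frac b{b_h}\le\frac r{r_h},\qquad \Delta\ge(r-r_h)\left[r-(\tau+q)r_h\right]\ge(1-\tau-q)\,r\,(r-r_h).\tag{B1}$$
In particular, the horizon is nondegenerate.

Let $\Pi=(r^2+a^2)(r^2+\beta a^2)/r$. Then
$$P=r\Pi+(1-\beta)a^2rb,\qquad \frac a\Omega=\frac\Pi b+(1-\beta)a^2.$$
The first identity gives $P'>0$. Since $(\Pi/r)'=2r-2\beta a^4/r^3>0$ and $b/r$ decreases, the second gives $\Omega'<0$.

Using $\Omega_h=a/(r_hb_h)$ and $\Pi'\le(3+2\tau)r^2$, we find
$$P(\Omega_h-\Omega)=\frac{ar}{r_hb_h}\left(\Pi-\frac b{b_h}\Pi_h\right)\le\frac{a(3+2\tau)\,r^3(r-r_h)}{r_hb_h}.$$
Multiply by $P\Omega/\Delta=arb/\Delta$, and apply Eqs. (B1) and (28):
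$$\frac{2k}{1-k}\,\frac{P^2\Omega(\Omega_h-\Omega)}\Delta\le\frac{2k}{1-k}\,\frac{\tau(3+2\tau)}{1-\tau-q}\,r^4\le(1-\tau^2)r^4.\tag{B2}$$
Eqs. (23) and (25) also give
$$U\ge m+m^2\,\frac{(1-\tau^2)r^4}{P}.\tag{B3}$$

*Positivity of $W$.* If $u\ge1$, then $\lambda\ge1$, $G\ge0$, $v\le1$ and $D\ge0$. Eq. (10) implies
$$D=(1+k)(1-v^2)+kG,\qquad (1-v^2)(1-kv^2)=1-\lambda^{-4}+kGv^2.$$
Hence
$$D\le\frac{1+k}{1-k}\left(1-\lambda^{-4}\right)+\frac{2k}{1-k}\,G.\tag{B4}$$

Let $\bar u$ be the regular solution of the linear equation $(\Delta\bar u')'=U\bar u$ with $\bar u(r_h)=1$. It increases because $U>0$. Put $\bar\lambda=(P/P_h)^{1/4}\bar u$ and
$$C=\frac{1+k}{1-k}\,\sup_{r>r_h}\frac{P\Omega}{\Delta}\left(1-\bar\lambda^{-4}\right).$$
This constant is finite, since the expression has a finite limit at $r_h$ and is $O(1/r)$ at infinity. Choose any $\Gamma>C$. Eqs. (B2)–(B4) then show that
$$0<m\left(1-\frac C\Gamma\right)\le W(r,u)\le U\qquad\text{whenever }1\le u\le\bar u(r).\tag{B5}$$

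*Solution near the throat.* We use the Briot–Bouquet theorem [16]. It states that $\xi\,d\mathbf u/d\xi=\mathbf g(\xi,\mathbf u)$, with $\mathbf g$ analytic and $\mathbf g(0,0)=0$, has a unique analytic solution with $\mathbf u(0)=0$ if no eigenvalue of $\partial_{\mathbf u}\mathbf g(0,0)$ is a positive integer.

Since $D(r_h,1)=0$, Eq. (27) has this form with $\xi=r-r_h$ and $\mathbf u=(u-1,\Delta u')$. The Jacobian is
$$\frac1{\Delta'_h}\begin{pmatrix}0&1\\-J&0\end{pmatrix},\qquad J=\frac{mP_h\Omega_h}{\Gamma}\,\partial_uD(r_h,1)>0.$$
Its eigenvalues are purely imaginary, so an analytic solution exists. It is real by uniqueness. Taking $r\to r_h$ in Eq. (27) and using Eq. (B5) gives
$$\left(\Delta'_h+\frac J{\Delta'_h}\right)u'(r_h)=\lim_{r\to r_h}W(r,1)>0.$$

*Continuation.* Let $(r_h,r_1)$ be the maximal interval on which the solution exists with $u>1$. On it $D\ge0$, so $W\le U$ and
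$$\left[\Delta(\bar u'u-\bar uu')\right]'=(U-W)\,u\bar u\ge0.$$
The bracket vanishes at $r_h$, so $\bar u/u$ is nondecreasing and $u\le\bar u$. Eq. (B5) then gives
$$0<\Delta u'\le\int_{r_h}^rU\bar u\,dr.$$
Thus $u$ cannot return to $1$, and neither $u$ nor $u'$ can diverge at a finite radius. Hence $r_1=\infty$, and $u'>0$ on $[r_h,\infty)$.
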